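\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}

\title{Dynamic Pricing with Limited Supply\\ and Forward-Looking Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ identical items at public prices to $n$ buyers who arrive over time, with values drawn independently from an unknown distribution on $[0,1]$. If every buyer must decide on arrival, the optimal regret is of order $k^{2/3}$. We remove that requirement. Buyers know the seller's algorithm and may wait for a better price, possibly until the season ends. Each has her own beliefs and an arbitrary private discount function. The seller sees only how many items are sold at each moment.

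We determine the minimax regret up to logarithmic factors. For arbitrary demand distributions it is $k^{3/4}$, against the best fixed price. For regular distributions it is $k^{3/5}$ in the worst case over $n$, even against Myerson's optimal auction. Neither bound depends on the buyers' patience or contains a distribution-specific constant. Thus strategic waiting does not prevent a seller from learning, but it makes learning polynomially more expensive.

The upper bounds rest on a randomized flash sale that reveals whether a buyer's value exceeds a chosen threshold, whatever her time preferences. The lower bounds hold already when each buyer is either myopic or perfectly patient.
\end{abstract}

\section{Introduction}

A venue puts $k$ seats on sale and does not know what its audience will pay. It could try several prices, watch the sales, and settle on the best one. But the price is displayed to everyone, and a visitor who suspects that today's price is an experiment can come back tomorrow. This hurts the venue twice. It loses revenue on that visitor, and it mistakes her silence for a low valuation.

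Babaioff, Dughmi, Kleinberg and Slivkins~\cite{BDKS} showed that a \emph{detail-free} seller, one with no knowledge of demand, can come within $\tO(k^{2/3})$ of the best fixed price, and that the exponent is optimal.\footnote{The notation $\tO$ hides factors polylogarithmic in $n$.} Like most of this literature, they assume that a buyer meets the seller once, at a time she does not control. That assumption is what makes their mechanism truthful. Known results that relax it for nonparametric demand~\cite{FKLMZ,KLM} bound the buyers' patience, and become trivial when buyers can wait for a constant fraction of the season. We ask whether demand can be learned from buyers who time their purchases freely, and at what cost.

\xhdr{Our model.}
There are $k\le n$ items. Agent $t\in\{1,\dots,n\}$ arrives at time $t$ and wants one item. Her value $v_t\in[0,1]$ is drawn from an unknown \emph{demand distribution} $F$, independently of the past. She also has a private non-increasing \emph{discount function} $d_t:[t,n+1)\to[0,1]$ with $d_t(t)=1$. Buying at time $s$ for price $p$ gives her utility $d_t(s)(v_t-p)$, and not buying gives $0$. She stays until she buys or $d_t$ reaches zero. The function $d_t$ is fixed when she arrives and may depend arbitrarily on $v_t$ and on the past. Examples are \emph{myopic} agents ($d_t(s)=0$ for $s>t$), \emph{patient} agents ($d_t\equiv1$), deadlines, and exponential discounting at a private rate.

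The seller knows $n$ and $k$ and publicly commits to a \emph{pricing strategy}. The strategy specifies a clock rate $K$, which divides each \emph{round} $[t,t+1)$ into \emph{ticks} $t+i/K$, $0\le i<K$. At each tick the seller posts one price in $(0,\infty]$ and may make an announcement. These are drawn from a finitely supported distribution determined by the \emph{public history} of prices, announcements and numbers of sales. The agents who are present then decide simultaneously whether to request an item. If requests exceed the stock, the remaining items are assigned uniformly at random among the requesters. There are no bids, personal offers or refunds.

We assume that behavior is \emph{rational}: each agent maximizes her expected utility under some belief, and believes that the others do too (see Section~\ref{sec:prelim}). Agents may know $F$, be unsure of it, or be wrong about it, and they need not agree with one another.

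We use the two benchmarks of~\cite{BDKS}. The \emph{fixed-price benchmark} is the expected revenue of the best constant price for $F$. The \emph{offline benchmark} is the expected revenue of Myerson's auction~\cite{Myerson} for $k$ items and $n$ bidders. \emph{Regret} is the fixed-price benchmark minus the seller's expected revenue.

\xhdr{High-level discussion.}
To learn whether a myopic agent has value above $p$, one posts $p$. This says nothing about a patient agent who expects a discount, but she can be asked in another way. Suppose the seller has promised never to go below a \emph{floor} $L$. It posts $L+\eta(p-L)$, closes the sale for good with a tiny probability $\eta$, and otherwise posts $L$. A patient agent takes the first offer exactly when $v>p$. So the seller can test a high price while charging a low one.

Each test misreads the agents for whom the other was designed, and the seller does not know whom it faces. Our main construction merges the two into one price path that is answered correctly by every discount function. It stays correct when agents worry that a crowd of earlier arrivals will exhaust the stock.

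The seller then has two ways to learn. It can test any price above the floor, at the cost of selling items cheaply. Or it can raise the floor and watch the sales, which is cheap but cannot be undone. For arbitrary demand the first method alone is optimal. For regular demand the optimal rate comes from combining them.

\xhdr{Contributions.}
Our first result makes no assumption on demand.

\begin{theorem}\label{thm:general}
Some detail-free pricing strategy has regret $O(k^{3/4}\log^{1/4}n+\log^4n)$ for every demand distribution, all discount functions, and all rational behavior.
\end{theorem}

For regular distributions we obtain a smaller exponent against the stronger benchmark. It is below the exponent $2/3$ that~\cite{BDKS} proved for the same benchmark with agents who cannot wait.

\begin{theorem}\label{thm:regular}
Some detail-free pricing strategy comes within $\tO(k^{3/5})$ of the offline benchmark for every regular demand distribution, all discount functions, and all rational behavior.
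\end{theorem}

Neither exponent can be improved.

\begin{theorem}\label{thm:LB}
Let $k$ be sufficiently large. The following hold for every pricing strategy, with any clock rate, even if the agents' types are i.i.d.\ and each agent is myopic or patient.
\begin{itemize}
\item[(a)] For every $n\ge k$, some demand distribution and rational behavior give regret $\Omega(k^{3/4})$. In fact, there is a commonly known prior over demand distributions under which the expected regret is $\Omega(k^{3/4})$ in every Bayes--Nash equilibrium.
\item[(b)] For $n=k$, some regular demand distribution and rational behavior give regret $\Omega(k^{3/5})$.
\end{itemize}
\end{theorem}

Part (b), unlike part (a), uses agents with differing beliefs. The resulting minimax rates, up to logarithms, are as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & agents cannot wait & agents may wait\\ \hline
arbitrary demand, any $n\ge k$ & $k^{2/3}$ \cite{KL,BDKS} & $k^{3/4}$\\
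regular demand, $n=k$ & $k^{1/2}$ \cite{SW,LSTW} & $k^{3/5}$
\end{tabular}
\end{center}

To handle arbitrary discount functions our strategies use a fast clock, $K=n^{O(1+\log(n/k))}$. In the usual setting of deadlines and linear supply this is unnecessary.

\begin{theorem}\label{thm:slow}
Suppose $k\ge n/8$, each $d_t$ takes only the values $0$ and $1$, and the pairs (value, patience) are i.i.d. Then the bounds $\tO(k^{3/4})$ and $\tO(k^{3/5})$ of Theorems~\ref{thm:general} and~\ref{thm:regular} are achievable with one price per round.
\end{theorem}

\section{Related Work}

\xhdr{Learning to price.}
With myopic agents, Kleinberg and Leighton~\cite{KL} established the exponent $2/3$ for unlimited supply. Limited supply was treated by Besbes and Zeevi~\cite{BZ} and Babaioff et al.~\cite{BDKS}, and generalized to bandits with knapsacks in~\cite{BKS}. For regular distributions, Paes Leme et al.~\cite{LSTW} and Singla and Wang~\cite{SW} showed that a search can replace a grid of prices. The first step of our strategy in Section~\ref{sec:regular} follows the ``half-concavity'' method of~\cite{SW}.

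\xhdr{Buyers who wait.}
Pricing for forward-looking buyers with known demand is well studied; see, e.g.,~\cite{BL,BS,CFT}. With unknown demand, the closest work is by Feldman et al.~\cite{FKLMZ} and Koren, Livni and Mansour~\cite{KLM}. Their buyers take the lowest price in a window of length at most $\tau$, prices are published $\tau$ rounds ahead, and supply is unlimited. The regret in~\cite{KLM} is $\tO(\tau^{1/3}n^{2/3})$. These papers allow adversarial values, so their results and ours do not imply each other. Mashiah, Attias and Mansour~\cite{MAM} study learning a committed price sequence for i.i.d.\ values and patience. Birge, Chen and Keskin~\cite{BCK} design markdown policies that learn from a mixture of myopic and forward-looking customers. We know of no earlier sublinear regret bound for nonparametric demand, sales feedback and unrestricted patience. Strategic timing has also been studied for auctions that collect bids~\cite{HKP}. A different problem arises when one buyer purchases repeatedly, where full patience forces linear regret~\cite{ARS}.

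\xhdr{Other work.}
Eliciting a value with a lottery is an old idea~\cite{BDM}, as is using the risk of a shortage to induce early purchases~\cite{LvR}. Dai, Lin and Slivkins~\cite{DLS} recently showed that menus of lotteries speed up learning from myopic buyers. Our test for patient agents implements such a menu through time. Chen~\cite{Chen} and Jia, Li and Ravi~\cite{JLR} require prices to be monotone and obtain regret of order $n^{3/4}$ for unimodal Lipschitz revenue. We borrow their rule of scanning prices until revenue visibly drops. Feng, Zhu and Jasin~\cite{FZJ} study learning over finitely many prices when later price cuts must be refunded. Lemma~\ref{lm:beliefs} derives a similar penalty from incentives alone.

\section{Preliminaries}\label{sec:prelim}

\xhdr{Rational behavior.}
A \emph{belief} of an agent at a tick is a distribution over the other agents' types and their past and future behavior, consistent with what she has seen. Every belief treats the seller's future draws as fresh randomness with the announced distribution. An action is \emph{justified} if it begins a plan that maximizes expected utility under some belief. Behavior is \emph{rational} if, almost surely, every action is justified by a belief in which the other agents have taken only justified actions and continue to do so while the agent remains in the market. Play in a perfect Bayesian equilibrium is rational, whatever the prior.

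While stock remains, a request is served with probability at least $1/n$. So requesting at a price above one's value is never justified.

\xhdr{Demand and benchmarks.}
Let $S(p)=\Pr[v>p]$, and define
\[
\rho(p)=p\cdot\min\bigl(1,\tfrac nk S(p)\bigr),\qquad \rho^*=\sup_p\rho(p).
\]
Since $S$ is non-increasing,
\begin{equation}\label{eq:onesided}
\rho(p')\ge\rho(p)-(p-p')\qquad\text{for }p'\le p .
\end{equation}
The fixed-price benchmark is at most $k\rho^*$.

Let $\bar v$ be the top of the support. We call $F$ \emph{regular} if $S(0)=1$ and $1/S$ is convex on $[0,\bar v)$. This is Myerson's condition that virtual values are non-decreasing, or equivalently that revenue is concave in the probability of sale. An atom at $\bar v$ is allowed. For regular $F$, Jensen's inequality shows that the offline benchmark is also at most $k\rho^*$~\cite[Appendix~A]{BDKS}. Both of our upper bounds are proved against $k\rho^*$.

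\xhdr{Conventions.}
The letter $C$ denotes a sufficiently large absolute constant. We assume $k\ge C$, since the upper bounds are otherwise trivial. We use $O(n)$ events that each fail with probability $O(n^{-2})$, and say that they hold \emph{with high probability}. Their failure adds $O(1)$ to the regret. By Bernstein's inequality, the average $\hat\mu$ of $m$ independent coins of mean $\mu$ satisfies, with high probability,
\begin{equation}\label{eq:sqrt}
\bigl|\sqrt{\hat\mu}-\sqrt\mu\bigr|=O\bigl(\sqrt{(\log n)/m}\bigr).
\end{equation}
An initial part of the season has \emph{cost} $X$ if it sells at most $X$ items and lasts at most $Xn/k$ rounds.

\section{The main construction: proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{Selling rounds and query rounds}

Put $\eta=n^{-2}$. To \emph{toss the closing coin} means that, with probability $\eta$, the seller posts $\infty$ for the rest of the season. We toss it at most twice per round, so with high probability the sale is never closed. Our strategies maintain a non-decreasing \emph{floor} $L$. On no history do they post a price below the current floor.

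\begin{claim}\label{cl:flush}
Suppose that stock remains, the price is $L+\theta$ with $\theta\ge0$, and the closing coin is tossed right after this tick. For a present agent with $v>L+\theta/\eta$, the only justified action is to request.
\end{claim}

\begin{proof}
Let $w=v-L$ and let $d>0$ be her current discount factor. Let $y$ be her probability that the other requests at this tick leave an item. Waiting yields at most $y(1-\eta)dw$. Requesting yields at least $\max(y,1/n)\,d(w-\theta)$, which is larger because $\eta w>\theta$.
\end{proof}

A \emph{selling round} at a price $P\ge L$ raises the floor to $P$, posts $P$ at the first tick, tosses the closing coin, and posts $\infty$ at the remaining ticks. By Claim~\ref{cl:flush} with $\theta=0$, an agent with $v>P$ requests at once. To \emph{settle on} $P$ is to run selling rounds at $P$ until the end.

\begin{claim}\label{cl:settle}
After an initial part of cost $X\le k$, settling on $P$ yields expected revenue at least $(k-X)\rho(P)-\sqrt k-1$.
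\end{claim}

\begin{proof}
We may assume $P\le1$. There remain $k'\ge k-X$ items and $n'\ge(k-X)n/k$ rounds. Unless the sale is closed, at least $\min(k',Z)$ items are sold, where $Z$ is binomial with parameters $n'$ and $S(P)$. We have $\E\min(k',Z)\ge\min(k',\E Z)-\sqrt k$: by monotonicity assume $\E Z\le k'$, and use $\E|Z-\E Z|\le\sqrt{k'}$. Closing loses at most $k\cdot n\eta\le1$.
\end{proof}

Queries use an \emph{offset} $\theta\in(0,n^{-12}]$, which never decreases over time, and three larger scales:
\[
\gamma=n^3\theta,\qquad \xi=n^6\theta,\qquad \sigma=n^9\theta .
\]
To query a nominal price $\bar p\in[L,1]$, the seller draws a \emph{probe price} $p$ uniformly from the $n^2$ points
$\bar p+\sigma(\frac12+\frac j{2n^2})$, $1\le j\le n^2$.
It then runs a \emph{batch} of query rounds with the same $p$, $L$ and $\theta$.

Let $x=p-L$, $\ell=\lceil n^2/\gamma\rceil$ and $\Lambda=\lceil n^2/(\gamma\xi^2)\rceil$. Number the ticks of a round from $0$. At tick $1$ of each \emph{query round}, the seller draws $A$ uniformly from $\{2,\dots,\Lambda\ell+1\}$ and announces it. With $T=A+\ell$, the prices are as follows.
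\begin{center}
\begin{tabular}{llll}
ticks & name & price & \\ \hline
$0,\dots,A-1$ & list & $p$ & \\
$A,\dots,T-1$ & filter & $L+\eta x+\gamma$ & \\
$T$ & test & $L+\eta x$ & then toss the closing coin\\
$T+1$ & fallback & $L+\gamma$ & \\
$T+2$ & clearance & $L+\theta$ & then toss the closing coin\\
later & & $\infty$ &
\end{tabular}
\end{center}
The \emph{answer} of the round is $1$ if an item is sold at a list tick or at the test, and $0$ otherwise. We take $K$ large enough for all these ticks to fit in a round. All query rounds precede all selling rounds.

The list price serves agents who cannot wait, and the test serves those who can. The filter removes agents who would take the test price merely out of impatience. The clearance prevents agents from lingering into later queries, unless their values are extremely close to $L$. The fallback is too expensive for such lingerers, so the current agent can count on it even if she fears a rush at the clearance.

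\subsection{Analysis of a query round}

\begin{lemma}\label{lm:query}
With high probability, every query round $t$ that begins with the sale open and stock remaining has answer $\one\{v_t>p\}$.
\end{lemma}

\begin{proof}
By Claim~\ref{cl:flush}, applied to earlier clearances, any earlier agent who is still present has value at most $L+n^2\theta<L+\gamma$. Such an agent does not request before tick $T+2$. This argument uses only that actions are justified, so agent $t$ believes its conclusion. Hence only agent $t$ affects the answer, and she is sure that an item is available through tick $T+1$ unless the sale is closed.

Write $v=v_t$, $w=v-L$ and $d(i)=d_t(t+i/K)$. We exclude three events.
\begin{itemize}
\item[(E1)] $|v-p|\le\xi$, or $0\le w-\eta x\le4\gamma$.
\item[(E2)] $d(A)\ge\xi^2$ and $d(T)<(1-\gamma/2)\,d(A)$.
\item[(E3)] $d(T)>d(A)/2$ and $d(T+1)<(1-\gamma)\,d(T)$.
\end{itemize}
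The possible probe prices are $n^7\theta/2$ apart. For fixed $v$, each condition in (E1) therefore holds for at most one of them. Since $v$ is independent of $p$, (E1) has probability at most $2n^{-2}$.

The function $d$ is fixed before $A$ is drawn. The differences $d(A)-d(A+\ell)$, summed over all values of $A$, total at most $\ell$, and (E2) needs a difference above $\gamma\xi^2/2$. So (E2) has probability at most $2/(\Lambda\gamma\xi^2)\le2n^{-2}$.

Suppose (E3) holds for $s$ out of $\ell$ consecutive values of $T$, and let $T'$ be the last of them. Then $d(T'-\ell)/2<d(T')\le(1-\gamma)^{s-1}d(T'-\ell)$, so $s\le2/\gamma$. Thus (E3) has probability at most $2/(\gamma\ell)\le2n^{-2}$.

From now on assume that none of the three events occurs.

\emph{Case 1: $v>p+\xi$ and $d(A)<\xi^2$.}
If $d(1)<\xi$, requesting at tick $0$ beats any later purchase. Otherwise let $i$ be the last tick with $d(i)=d(1)$, so that $i<A$. Requesting at tick $i$ yields $d(1)(v-p)>\xi^2$. This beats later list ticks, and also everything from tick $A$ on. So she buys at a list tick.

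\emph{Case 2: $v>p+\xi$ and $d(A)\ge\xi^2$.}
A filter tick yields at most $d(A)(w-\eta x-\gamma)$. As (E2) fails, waiting for the test yields at least $d(A)(w-\eta x-\gamma/2)$, so she skips the filter. At the test, requesting yields $d(T)(w-\eta x)$ and waiting yields at most $(1-\eta)d(T)w$. The former is larger because $w>x$. So she buys at a list tick or at the test.

\emph{Case 3: $v<p-\xi$.}
She does not buy at a list tick. Suppose that she buys at the test. Then $d(T)>0$ and $w\ge\eta x$, so $w-\eta x>4\gamma$. Comparing with the fallback gives
\begin{equation}\label{eq:test}
d(T)(w-\eta x)\ge(1-\eta)\,d(T+1)(w-\gamma).
\end{equation}
If $d(T+1)\ge(1-\gamma)d(T)$, the right side is at least $d(T)((1-\eta)w-2\gamma)$. This gives $\eta(x-w)\le2\gamma$, whereas $\eta(x-w)>\eta\xi=n\gamma$. So $d(T+1)<(1-\gamma)d(T)$, and since (E3) fails, $d(T)\le d(A)/2$. By~\eqref{eq:test}, under any belief, a plan that does not buy before tick $T$ yields at most
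\[
\max\{d(T)(w-\eta x),\,(1-\eta)d(T+1)w\}
\le\tfrac12d(A)(w-\eta x+\gamma)<d(A)(w-\eta x-\gamma).
\]
The last tick $i$ with $d(i)=d(A)$ is a filter tick. Requesting there is strictly better than any such plan, and strictly better than a later filter tick. So she would have bought before the test, a contradiction.
\end{proof}

\subsection{The pricing strategy and its regret}

A query may sell an item to anyone whose value is at least $L+\theta$. When $k\ll n$ we must therefore raise the floor before we can afford long batches. We must also avoid raising it past a large atom of $F$. The offset lets us do both.

\begin{lemma}\label{lm:floor}
There is an initial sequence of query rounds, ending with offset $\theta=n^{-12}$ and a floor $L$, such that the following hold with high probability.
\begin{itemize}
\item[(i)] $L=0$ or $S(L)\ge k/n$. In particular $\rho(p)=p$ on $[0,L]$.
\item[(ii)] Afterwards, for any $\eps\in(0,1)$ and any nominal price $\bar p\in[L,1]$, one batch returns a probe price $p\in(\bar p,\bar p+n^{-3}]$ and an estimate $\hat\rho(p)$ with $|\sqrt{\hat\rho(p)}-\sqrt{\rho(p)}|\le\eps$.
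\item[(iii)] The initial sequence and $Q$ such batches together have cost $O(\log^4n+Q\eps^{-2}\log n)$.
\end{itemize}
Here we assume that the cost in (iii) is less than $k$.
\end{lemma}

\begin{proof}
Let $J\ge0$ be the least integer with $2^{-J}\le8k/n$, and put $\theta_j=n^{-12}(5n^9)^{j-J}$ and $\sigma_j=n^9\theta_j$. Starting from $L_0=0$, we find floors $L_0\le\dots\le L_J$ that satisfy (i) and
\begin{equation}\label{eq:inv}
\Pr[v\ge L_j+\theta_j]\le2^{-j}.
\end{equation}
In phase $j<J$ we use floor $L_j$ and offset $\theta_j$, and bisect an interval that is initially $[L_j,1]$. While its length exceeds $4\sigma_j$, query its midpoint with a batch of $\lceil C2^j\log n\rceil$ rounds. If the average answer is at least $2^{-j}/4$, move the left end to the probe price. Otherwise move the right end there.

By Lemma~\ref{lm:query} and Chernoff bounds, each new left end has $S\ge2^{-j}/8>k/n$, and each right end has $S\le2^{-j-1}$. Let $L_{j+1}$ be the final left end. Since $\theta_{j+1}=5\sigma_j$, the point $L_{j+1}+\theta_{j+1}$ exceeds the final right end. This gives~\eqref{eq:inv} for $j+1$. Each step leaves at most $3/4$ of the interval, so a phase has $O(\log^2n)$ batches. There are $O(\log n)$ phases.

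For (ii), use floor $L_J$ and $m=\lceil C\eps^{-2}(n/k)\log n\rceil$ rounds. Put $\hat\rho(p)=p\min(1,\frac nk\hat S)$, where $\hat S$ is the average answer, and apply~\eqref{eq:sqrt}.

For (iii), recall that $L+\theta$ never decreases. So an agent who buys in any query round has value at least the $L+\theta$ of her own arrival round. By~\eqref{eq:inv} and Chernoff bounds, a bisection batch contains $O(\log n)$ such agents, and a batch from (ii) contains $O(\eps^{-2}\log n)$. The lengths of these batches are at most $n/k$ times the same bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\eps=(k^{-1}\log n)^{1/4}$. The strategy has three steps.
\begin{enumerate}
\item Find the floor $L$ of Lemma~\ref{lm:floor}.
\item Estimate $\rho$ at the nominal prices $L,L+\eps,L+2\eps,\dots$ in $[L,1]$. The \emph{candidates} are the resulting probe prices and, if $L>0$, the price $L$ with $\hat\rho(L)=L$.
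\item Settle on a candidate $P$ with the largest estimate.
\end{enumerate}
The first two steps have cost $X=O(\log^4n+\eps^{-3}\log n)$. If $X\ge k$, the theorem is trivial. Prices $p\le L+\eps$ have $\rho(p)\le L+\eps$, and every other $p\le1$ has a candidate in $[p-2\eps,p]$. All estimates are within $3\eps$ of the truth, so~\eqref{eq:onesided} gives $\rho(P)\ge\rho^*-8\eps$. By Claim~\ref{cl:settle}, the expected revenue is at least $k\rho^*-O(X+\eps k+\sqrt k)$.
\end{proof}

\section{The $\tO(k^{3/5})$ regret bound (Theorem~\ref{thm:regular})}\label{sec:regular}

We use queries only to find an interval of roughly optimal prices. We then raise the floor through that interval in steps so small that overshooting by one step is harmless. The two accuracies are
\[
\eps=k^{-3/10}\quad\text{for queries},\qquad r=k^{-2/5}\quad\text{for the ascent}.
\]
We may assume that $\rho^*\ge r$ and that $k$ exceeds a large fixed power of $\log n$, as otherwise $k\rho^*=\tO(k^{3/5})$.

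\begin{claim}\label{cl:shape}
If $F$ is regular, there is $p^*\le\bar v$ such that $\rho$ is increasing and concave on $[0,p^*)$, non-increasing on $[p^*,\infty)$, and $\rho^*=\lim_{p\uparrow p^*}\rho(p)$. Moreover, $1/\rho(p)$ is a convex function of $1/p$ for $0<p<\bar v$.
\end{claim}

\begin{proof}
On $[0,\bar v)$ we have $\rho=p/G$, where $G=\max(1,k/(nS))$ is convex and non-decreasing. The right derivative of $\rho$ is $(G-pG')/G^2$. Its numerator is non-increasing and its denominator is non-decreasing. Let $p^*$ be the supremum of the points where the numerator is positive. The last assertion is the convexity of the perspective $u\mapsto uG(1/u)$.
\end{proof}

Begin by finding the floor $L$ of Lemma~\ref{lm:floor}. Part (i) of that lemma gives $L\le p^*$.

\begin{lemma}\label{lm:interval}
With high probability, $O(\log n)$ estimates of accuracy $\eps$ yield prices $L\le a\le b\le1$ such that $a\le p^*\le b+r$ and
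\[
\rho(p)\ge\max(\rho^*/4,\ \rho^*-2\Delta)\quad\text{on }[a,b],\qquad\text{where }\Delta=C\eps\log n .
\]
\end{lemma}

\begin{proof}
Let $f=\sqrt\rho$ and $\hat f=\sqrt{\hat\rho}$, with $\hat f(L)=\sqrt L$. Like $\rho$, the function $f$ is increasing and concave before $p^*$ and non-increasing afterwards.

Start with $[l,h]=[L,1]$. While $h-l>\eps^2$, query the two trisection points, obtaining probe prices $y<z$. If $\hat f(z)>\hat f(y)+2\eps$, set $l=y$. In this case $y<p^*$, and the supremum of $f$ over the interval is unchanged. Otherwise set $h=z$. If $z\ge p^*$, the supremum is again unchanged. If $z<p^*$, then $f(z)-f(y)\le4\eps$, and concavity shows that the supremum falls by at most $4\eps(h-z)/(z-y)\le8\eps$. After $O(\log n)$ steps let $a=l$. Then $a\le p^*$, and~\eqref{eq:onesided} gives $f(a)\ge\sqrt{\rho^*}-O(\eps\log n)$.

Next bisect $[a,1]$ down to length at most $r$. Move the left end to the probe price $z$ if $\hat f(z)\ge\hat f(a)-2\eps$, and move the right end otherwise. In the latter case $f(z)<f(a)$, so $z\ge p^*$. Hence the final left end $b$ satisfies $p^*\le b+r$ and $f(b)\ge f(a)-4\eps$.

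By unimodality, $f\ge\sqrt{\rho^*}-\Delta$ on $[a,b]$. Finally, our assumptions give $\Delta\le\sqrt r/2\le\sqrt{\rho^*}/2$.
\end{proof}

In particular $a\ge\rho(a)\ge r/4$. (On a history with $a<r/4$, the seller simply closes the sale.) If $b-a\le r$, the seller settles on $a$, and $\rho(a)\ge\rho^*-2r$ by~\eqref{eq:onesided}. Otherwise put $\lambda=r/(8\Delta)$ and $M=\lceil\lambda^{-1}\ln(4/r^2)\rceil$, and define $a=p_0<p_1<\dots<p_M<b$ by
\[
\frac1{p_i}=\frac1b+(1-\lambda)^i\Bigl(\frac1a-\frac1b\Bigr).
\]
Then $b-p_M\le1/p_M-1/b\le r$.

\begin{claim}\label{cl:grid}
For $1\le i\le M$ and $y\in[p_{i-1},p_i]$ we have $\rho(p_i)\ge\rho(y)-r$. Let $i^*$ be the first $i\ge1$ with $p_i\ge p^*$, or $M$ if there is none. Then $\rho(p_{i^*})\ge\rho^*-2r$.
\end{claim}

\begin{proof}
The number $1/p_i$ is a convex combination of $1/y$ and $1/b$, with weight at most $\lambda$ on $1/b$. By Claim~\ref{cl:shape},
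\[
\frac1{\rho(p_i)}-\frac1{\rho(y)}\le\lambda\Bigl(\frac1{\rho(b)}-\frac1{\rho^*}\Bigr).
\]
Multiplying by $\rho(p_i)\rho(y)\le(\rho^*)^2$ and using Lemma~\ref{lm:interval} gives $\rho(y)-\rho(p_i)\le8\lambda\Delta=r$. If $p^*\le p_M$, apply this with $y=p^*$, noting that $\rho$ is continuous there because $b<\bar v$. Otherwise $p_M<p^*\le p_M+2r$, and~\eqref{eq:onesided} applies.
\end{proof}

\xhdr{The ascent.}
Let $N=\lceil Cr^{-2}\log n\rceil$. For $i=1,2,\dots$, run a \emph{block} of selling rounds at $p_i$, until $N$ items are sold or $\lceil Nn/k\rceil$ rounds have passed. Let $\hat\rho_i$ be the revenue of the block divided by $N$. If $i=M$ or $\hat\rho_i<\max_{1\le j<i}\hat\rho_j-2r$, settle on $p_i$.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The queries have cost $X=\tO(\eps^{-2})$, and each block adds at most $N+1$. The total is $\tO(\eps^{-2}+\eps r^{-3})=\tO(k^{9/10})$, which is less than $k$. If the seller settles on $a$, Claim~\ref{cl:settle} finishes the proof, so consider the ascent.

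We have $p_1-a\ge\lambda ra\ge n^{-2}$, while agents left over from query rounds have values at most $L+n^{-10}$. So they never buy during the ascent. Also, $F$ has no atoms in $[a,b]$. Thus the sales in block $i$ are distributed as $\min(N,Z)$, where $Z$ is binomial with parameters $\lceil Nn/k\rceil$ and $S(p_i)$. With high probability, $|\hat\rho_i-\rho(p_i)|\le r$ for every block.

Suppose the seller settles on $p_i$. If $i<M$, then $\rho(p_i)<\rho(p_j)$ for some $j<i$, so $p_i\ge p^*$. In all cases, therefore, $i\ge i^*$. If $i>i^*$, the seller did not stop at $i-1$, and so $\rho(p_{i-1})\ge\rho(p_{i^*})-4r$. By Claim~\ref{cl:grid}, we conclude that $\rho(p_i)\ge\rho^*-7r$.

Each block earns at least $N(\rho^*-2\Delta-r)$. Together with Claim~\ref{cl:settle}, this shows that the expected revenue falls short of $k\rho^*$ by at most
\[
O\bigl(X+MN\Delta+rk+\sqrt k\bigr)=\tO\bigl(\eps^{-2}+\eps^2r^{-3}+rk\bigr)=\tO(k^{3/5}).\qedhere
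\]
\end{proof}

\section{Lower Bounds}\label{sec:LB}

Fix a pricing strategy. It generates finitely many public histories. Let $H_t$ be the public history up to and including the seller's move at time $t$. Let $p_t$ be the minimum of $1$ and the price at time $t$, with $p_t=1$ if no stock remains. Agents observe only their own types and the public history.

In both constructions the patient agents have the same distribution in all instances, and their strategies do not depend on the instance. So information comes only from myopic agents, who respond only to the price at their arrival. To bound the Kullback--Leibler (KL) divergence between two instances, we reveal in each round whether the new agent is patient (and if so her type), myopic and willing to buy, or neither. Given these outcomes, everything else is generated in the same way in both instances. By the chain rule, the divergence up to a stopping time is at most the expected sum of the divergences of these outcomes. We bound each of those by the $\chi^2$-divergence.

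\subsection{Arbitrary demand: Theorem~\ref{thm:LB}(a)}

As in~\cite{KL}, we hide a small bump in a flat revenue curve. The new feature is that a low price is probably optimal. Patient agents therefore expect a discount, and searching for the bump is expensive.

\xhdr{The instances.}
Let $\eps=k^{-1/4}$, $q=k/(2n)$ and $\alpha=\frac12-\eps$. Define $R_0(p)=p$ for $p\le\frac12$, and
\[
R_0(p)=\tfrac12-\eps\min\bigl(1,\,10(p-\tfrac12)\bigr)\qquad\text{for }\tfrac12\le p\le1 .
\]
Choose $m=\lfloor1/(100\eps)\rfloor$ disjoint open intervals of length $10\eps$ in $[0.8,0.9]$. Let $R_i$ be $R_0$ plus a symmetric tent of height $2\eps$ on the $i$th interval. The tent has slope $0.4\le\alpha/0.9$, so $R_i(p)/p$ is non-increasing. The maxima are $R_0^*=\frac12$ and $R_i^*=\frac12+\eps$ for $i\ge1$.

In instance $i$, an agent is \emph{active} with probability $q$, and otherwise has value $0$. An active agent has $\Pr[v\ge p]=R_i(p)/p$ on $(0,1]$. The only atom of this distribution is at $1$ and has mass $\alpha$. Agents of value $1$ are patient, and all others are myopic. The prior picks the instance $I=0$ with probability $1-\pi$, where $\pi=10^{-3}$, and otherwise picks $I$ uniformly from $\{1,\dots,m\}$.

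The patient agents play a finite game, so a Bayes--Nash equilibrium exists. Every equilibrium is rational in our sense. Indeed, an agent who stays silent looks like an inactive agent, so she never moves the others off the equilibrium path. Fix an equilibrium, and suppose that the expected regret is at most $c\eps k$ for a small constant $c>0$.

\xhdr{Splitting the regret.}
Let $z_t$ be the expected payment of agent $t$, given $H_t$ and that she is patient. Given $H_t$ and $I$, a myopic arrival in round $t$ contributes at most $q(R_I(p_t)-\alpha p_t)$ to the expected revenue. The number of active agents has mean $k/2$, so the benchmark is at least $nqR_I^*-o(1)$ as $k\to\infty$. Hence
\begin{equation}\label{eq:split}
q\sum_t\E[R_I^*-R_I(p_t)]+q\alpha\sum_t\E[p_t-z_t]\le c\eps k+o(1).
\end{equation}
A patient agent's expected payment is at most $1$ minus her expected utility. She could request at once or never, so $z_t\le p_t+e_t$, where $e_t$ is her conditional probability that more than $k$ agents are active. By Chernoff bounds, $q\alpha\sum_t\E e_t=o(1)$. Up to a total error $o(1)$, then, all summands in~\eqref{eq:split} are nonnegative.

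\xhdr{High prices are costly.}
Let $\mathcal G$ be the event that fewer than $k$ agents are active and $p_s\le0.6$ for some $s>n/2$. If $I=0$ and there is no such $s$, then $R_0^*-R_0(p_t)=\eps$ in at least $n/2$ rounds. So~\eqref{eq:split} gives $\Pr[\mathcal G^c]\le\pi+4c+o(1)\le2\pi$. Let $\tau$ be the first $t$ with $\Pr[\mathcal G^c\mid H_t]>0.1$. Doob's maximal inequality gives $\Pr[\tau\le n]\le20\pi$. Thus $\Pr_0[\tau\le n]\le0.03$, where subscripts indicate the instance.

Call round $t$ \emph{exploratory} if $t\le n/2$, $t<\tau$ and $p_t\ge0.8$. A patient agent who arrives in such a round can wait for the first $s>n/2$ with $p_s\le0.6$. Until then, play proceeds as if she were inactive. Given $H_t$ and $I$, agent $t$ is inactive with probability $1-q\ge\frac12$, so $\Pr[\mathcal G\mid H_t,\ t\text{ inactive}]\ge0.8$. Her equilibrium utility is therefore at least $0.32$, and $p_t-z_t\ge0.12$. By~\eqref{eq:split}, the number $N$ of exploratory rounds satisfies
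\[
q\,\E_0[N]=O(c\eps k).
\]

\xhdr{The bump is not found.}
Stop the history at time $\min(\tau,\lfloor n/2\rfloor)$. A round contributes to the divergence of instance $0$ from instance $i$ only if $p_t$ lies in the $i$th interval. There the probability of a willing myopic agent is $\Omega(q)$ and at most $\frac12$, and it differs between the instances by $O(q\eps)$. So the contribution is $O(q\eps^2)$. Averaged over $i\ge1$, the total divergence is $O(q\eps^2\E_0[N]/m)=O(c\eps^4k)=O(c)$.

The event $\{\tau>n/2,\ N\le n/8\}$ is determined by the stopped history, and has probability at least $0.9$ in instance $0$. By Pinsker's inequality, for small $c$ its probability averaged over $i\ge1$ is at least $0.8$. On this event at least $n/4$ rounds have $p_t<0.8$, and each of them has $R_i^*-R_i(p_t)\ge\eps$. So the first sum in~\eqref{eq:split} is at least $0.1\pi\eps k$. This is a contradiction for small $c$.\qed

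\subsection{Regular demand: Theorem~\ref{thm:LB}(b)}

\xhdr{The instances.}
Let $k=n$, $\eps=n^{-3/10}$ and $h=n^{-1/10}$. Let $\mathcal X$ consist of $1$ and the points $\frac12+2jh$ for $0\le j<\lfloor1/(8h)\rfloor$. For $x\in\mathcal X$, define a regular distribution with an atom at $1$ by
\[
1/S_x(p)=\max\bigl\{1+p,\ (4-\eps)p+\eps/4+\eps(p-x)^+\bigr\}\qquad(0\le p<1).
\]
Let $R_x(p)=p\Pr_x[v\ge p]$. Since $1/S_x\le4$, differentiation shows that $R_x$ has slope at least $\eps/64$ before $x$ and at most $-\eps/64$ after $x$. For $p\in[0,1]$ we thus have
\begin{equation}\label{eq:inst}
R_x(x)-R_x(p)\ge\tfrac{\eps}{64}|p-x|,\qquad
\bigl|\Pr\nolimits_x[v\ge p]-\Pr\nolimits_1[v\ge p]\bigr|\le\eps(p-x)^+ .
\end{equation}
Each instance has density above $\frac1{10}$ on $(\frac12,1)$ and mass at least $\frac14$ at $1$. In every instance, let the patient agents account for density exactly $\frac1{10}$ on $(\frac12,1)$ and mass exactly $\frac1{10}$ at $1$. All other agents are myopic, and buy when indifferent.

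Let $\chi_t=\one\{v_t\le\frac12\}$. Its mean $\kappa\ge\frac13$ is the same in all instances. Define the \emph{price drop} after round $t$ as
\[
D_t=\Bigl(p_t-\max\bigl\{\tfrac12,\ \min_{s>t}p_s\bigr\}\Bigr)^+,\qquad D_n=0 .
\]

There is a difficulty in choosing beliefs. Agents who knew $x$ might reveal it through their purchases. Agents who are wrong about $x$ might be induced to wait and then overpay. The next lemma finds beliefs that do not depend on $x$, and yet make the seller pay for price drops in all instances simultaneously. It is a version of Wald's least favorable prior: each agent believes in the instances in which the seller does best against her.

\begin{lemma}\label{lm:beliefs}
There are strategies for the patient agents, independent of $x$, such that in every instance $x\in\mathcal X$ behavior is rational and the regret is at least
\begin{equation}\label{eq:penalty}
\frac\eps{64}\sum_t\E_x|p_t-x|+\frac1{40}\sum_t\E_x[\chi_tD_t^2].
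\end{equation}
\end{lemma}

\begin{proof}
Fix a possible value $H$ of $H_t$, and write $p=p_t$. We divide the patient agents arriving at $H$ into two groups, using private coins. If $p>\frac12$, group~1 consists of all values in $(\frac12,1)$ and mass $(2p-1)/10$ of the atom, and group~2 is the rest of the atom. If $p\le\frac12$, everyone is in group~2.

Given everyone's strategies, let $Y_x$ be the expected revenue contributed by a group in instance $x$, conditional on $H$. Let $\mu$ be the mass of the group on $[p,1]$. Define its \emph{excess} as
\[
\Phi_x=\begin{cases}
Y_x-p\mu+\frac1{40}\E_x[D_t^2\mid H,\ \chi_t=1]&\text{for group 1},\\[2pt]
Y_x-p\mu&\text{for group 2}.
\end{cases}
\]

\emph{Step 1: if a group best responds to a distribution $\beta$ over instances, then $\E_{x\sim\beta}\Phi_x\le0$.}
An agent in group~2 has expected utility at least $v-p$, so her expected payment is at most $p$.

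For group~1 we have $\mu=p/10$. Let $U(v)$ be the optimal expected utility of value $v$ under $\beta$. It is nonnegative, convex and $1$-Lipschitz. As in~\cite{Myerson}, almost every value $v$ pays $vU'(v)-U(v)$ in expectation, and value $1$ pays at most $1-U(1)$. Integrating by parts, and then using $U(v)\ge U(1)-(1-v)$ on $[p,1]$, we get
\begin{align*}
10\,\E_\beta Y_x&\le\int_{1/2}^1(vU'-U)\,dv+(2p-1)(1-U(1))\\
&\le2p-1+2(1-p)U(1)-2\int_{1/2}^1U\,dv
\ \le\ p^2-2\int_{1/2}^pU\,dv .
\end{align*}
An agent with $v<p$ can wait for a round whose opening price is at most $2v-p$. While she waits, play proceeds as if $\chi_t=1$. Hence
$U(v)\ge(p-v)\,\E_\beta\Pr_x[D_t\ge2(p-v)\mid H,\chi_t=1]$.
As $D_t\le p-\frac12$, integration gives $\int_{1/2}^pU\ge\frac18\E_\beta\E_x[D_t^2\mid H,\chi_t=1]$. This completes Step 1.

\emph{Step 2: choosing the beliefs.}
Consider an auxiliary game with two players for each history $H$ and each group of positive mass. The \emph{buyer} has a private value drawn from the group, and chooses one of the finitely many plans for when to request after $H$. The \emph{forecaster} chooses $x\in\mathcal X$. The buyer's payoff is $\Pr_x[H]$ times her expected utility in instance $x$, where $x$ is her own forecaster's choice and all other patient agents follow their chosen plans. The forecaster's payoff is $\Pr_x[H]\,\Phi_x$. Both payoffs are zero if $H$ is not reached. They are expectations over plays of the market, and a play uses each buyer at most once, so they extend correctly to independent mixed strategies.

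A Bayesian game with finitely many players, finite action sets, independent types and bounded payoffs has a mixed equilibrium~\cite{MW}. Let the patient agents follow one.

At any positive price, each of the two myopic outcomes has positive probability in all instances or in none. So the same public histories have positive probability in all instances. At such a history $H$, if the forecaster mixes according to $\beta_0$, the buyer best responds to $\beta(x)\propto\beta_0(x)\Pr_x[H]$. By Step~1, the forecaster's equilibrium payoff is at most $0$. The forecaster is best responding, so $\Phi_x\le0$ for \emph{every} $x\in\mathcal X$.

Adding the myopic agents and the two groups, the expected revenue from agent $t$ given $H_t$ is at most $R_x(p_t)-\frac1{40}\E_x[\chi_tD_t^2\mid H_t]$. The benchmark is $nR_x(x)$, so~\eqref{eq:penalty} follows from~\eqref{eq:inst}.

Finally, each agent's plan is optimal under her $\beta$ on arrival, and hence at every later history reached with positive probability. At every positive price a silent myopic agent has positive probability, so her silence never moves the others off path. Behavior is therefore rational.
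\end{proof}

We now show that a seller who faces the penalty~\eqref{eq:penalty} must spend a long time just above each candidate $x$ before it can move higher.

\begin{proof}[Proof of Theorem~\ref{thm:LB}(b)]
Let $B=c_0n^{3/5}=c_0\eps^{-2}$ for a small constant $c_0$. Suppose that~\eqref{eq:penalty} is at most $cn^{3/5}$ for all $x\in\mathcal X$, where $c$ is much smaller than $c_0$. In instance $1$ this gives
\begin{equation}\label{eq:fewlow}
\E_1\bigl[\#\{t:p_t\le\tfrac78\}\bigr]\le512\,c\,n^{9/10}.
\end{equation}
Fix $x\in\mathcal X\setminus\{1\}$, and note that $x+2h\le\frac34$. Let $y_t=((p_t-x)^+)^2$. Let $\tau$ be the first $t$ with $\sum_{s\le t}y_s\ge B$, or $\lfloor n/2\rfloor$ if that is earlier. Put
\[
Z=\sum_{t\le\tau}y_t\one\{p_t>x+2h\},\qquad Z'=\sum_{t\le\tau}\chi_t\,y_t\one\{p_t>x+2h\}.
\]

We first bound $Z$ in instance $x$. Since $\eps hn=n^{3/5}$, the first term of~\eqref{eq:penalty} shows that, with probability at least $1-128c$, some $s>n/2$ has $p_s\le x+h$. In that case $D_t\ge(p_t-x)/2$ in every round counted in $Z$, and so $\sum_t\chi_tD_t^2\ge Z'/4$. By Markov's inequality,
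\[
\Pr\nolimits_x[Z'\ge B/8]\le128c+1280c/c_0 .
\]
The difference $Z'-\kappa Z$ is a stopped martingale with variance at most $B+1$. As $\kappa\ge\frac13$, Chebyshev's inequality gives $\Pr_x[Z\ge B/2,\ Z'<B/8]=O(1/B)$. Hence $\Pr_x[Z\ge B/2]\le0.1$.

Next we pass to instance $1$. At prices in $(x,1]$ both myopic outcomes have probability at least $0.1$, and at other prices the two instances agree. By~\eqref{eq:inst}, round $t$ contributes $O(\eps^2y_t)$ to the divergence between them. The total up to time $\tau$ is $O(c_0)$. For small $c_0$, Pinsker's inequality gives $\Pr_1[Z\ge B/2]\le0.2$.

By~\eqref{eq:fewlow}, in instance $1$ with probability at least $0.9$ there are $n/4$ rounds $t\le n/2$ with $y_t\ge\frac1{64}$, and then $\sum_{t\le\tau}y_t\ge B$. So with probability at least $0.7$, the rounds with $p_t\in(x,x+2h]$ contribute at least $B/2$ to this sum. There are then at least $B/(8h^2)$ such rounds.

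The intervals $(x,x+2h]$ are disjoint. Summing over $x$, the left side of~\eqref{eq:fewlow} is $\Omega(B/h^3)=\Omega(c_0n^{9/10})$. This is a contradiction when $c/c_0$ is small.
\end{proof}

\section{One price per round: proof of Theorem~\ref{thm:slow}}

With deadlines, many agents can share one test. Selling rounds already need only one tick, so it suffices to replace the estimates of Lemma~\ref{lm:floor}.

Take the floor $L=n^{-3}$. Then $\sqrt L$ estimates $\sqrt{\rho(L)}$ to within $\eps$, and in Section~\ref{sec:regular} we still have $L\le r\le\rho^*\le p^*$. Estimation will take $\tO(k^{3/4})$ rounds in all, and we may assume that this is less than $k$. So the stock cannot run out during estimation, under any belief.

Draw the probe price $p$ as before, with $\sigma=n^{-3}$. With high probability no agent who faces it on arrival has value exactly $p$. Let $m=\lceil C\eps^{-2}\rceil$, and draw and announce $A$ uniformly from $\{m+1,\dots,2m\}$. Post $p$ for $A$ rounds. Then post the test price $L+\eta(p-L)$ for one round and toss the closing coin. Finally post $L$ for one round and toss the coin again. By Claim~\ref{cl:flush}, only agents with $v\le L$ remain afterwards, and they cannot affect later counts.

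Count the sales up to and including the test, and consider the first $A$ arrivals. An agent whose deadline precedes the test buys if and only if $v>p$. An agent whose deadline follows the test waits for it, and compares $v-L-\eta(p-L)$ with $(1-\eta)(v-L)^+$. She too is counted if and only if $v>p$. Errors come only from agents whose deadline is exactly the test round, and from the agent who arrives in that round. Deadlines are independent of $A$, so the expected number of such agents is at most $2m/m+1=3$.

Let $\hat S$ be the count divided by $A$. By the inequalities of Markov and Chebyshev, with probability at least $3/4$ we have $|\sqrt{\hat S}-\sqrt{S(p)}|=O(m^{-1/2})$. Repeat the procedure $O(\log n)$ times with the same $p$, and take the median. Since $n/k\le8$, this gives the estimate of Lemma~\ref{lm:floor}(ii) at cost $O(\eps^{-2}\log n)$. The remaining arguments of Sections~\ref{sec:general} and~\ref{sec:regular} are unchanged.\qed

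\section{Conclusions and open questions}

A seller can learn its demand curve from anonymous sales even when every buyer understands the algorithm and can wait for the entire season. The minimax exponents are $3/4$ for arbitrary demand and $3/5$ for regular demand.

Our strategies rely on commitment, and on buyers who respond to very small differences in utility. It would be valuable to know the optimal regret when buyers optimize only approximately, or when arbitrary discounting is combined with one price per round.

For regular demand, our lower bound takes $n=k$ and lets buyers disagree. We do not know the optimal rate under a correct common prior, or its exact dependence on $k/n$. Our lower bounds also leave open the case in which all buyers know $F$, since the seller might then extract that knowledge from them.

Finally, when patience is correlated with value, an informed seller can beat both of our benchmarks by discriminating over time. Whether a detail-free seller can compete with that revenue, with no bound on patience, is open.

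\end{document}
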